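\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\voct}{{v_{\rm oct}}}
\newcommand{\volbp}{{\rm vol}^{\lozenge}}
\newcommand{\volp}{{\rm vol}^{\perp}}
\newcommand{\Kg}{\mathsf{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\gd}{gd}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{An Asymptotic Vol-Det Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the determinant and the crossing number of a hyperbolic alternating link give its volume up to an additive error:
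\[ \vol(K)=6\pi\log\det(K)-2\voct\,c(K)+O(\kappa(K)). \]
Here $\kappa(K)$ is a weighted count of the places where the diagram differs from the square weave, and the implied constant depends only on the size of the largest face. The error is bounded along many infinite families.

We prove the same identity for polyhedral toroidal links, with the Mahler measure of the dimer polynomial in place of $\log\det$. In both cases, we identify the two sides with the Liouville action of a square-tiled surface dual to the diagram.
\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic volume is related to determinants by two different constants. Let $K$ be a hyperbolic link, and let $\rho^{(2)}(K)$ be the $L^2$--torsion of its complement. Let $W\subset T^2\times I$ be a quotient of the infinite square weave $\W$, with dimer polynomial $p_W$. Write $\m$ for the logarithmic Mahler measure, $c$ for the crossing number, and $\voct\approx3.66386$ for the volume of the regular ideal octahedron. Consider the relations
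\begin{align}
&\vol(K)=6\pi\,|\rho^{(2)}(K)|,\label{eq:L2}\\
&\vol((T^2\times I)-W)=2\pi\,\m(p_W)=\voct\,c(W),\label{eq:weave}\\
&\vol(K)<2\pi\log\det(K)\le\voct\,c(K).\label{eq:voldet}
\end{align}

Equation \eqref{eq:L2} is a theorem of L\"uck and Schick \cite{LS}. Equation \eqref{eq:weave} is one of the two equalities between volume and Mahler measure proved by Champanerkar, Kofman and Lal\'in \cite{CKL}. For alternating $K$, the inequalities \eqref{eq:voldet} are the Vol-Det Conjecture and a conjecture of Kenyon; see \cite{CKP1}. It is shown in \cite{CKP1} that the three quantities in \eqref{eq:voldet} agree up to $o(c(K))$ for suitable links converging to $\W$.

In this paper, we find the relation between volume and determinant beyond this leading order. Both fall short of $\voct\,c(K)$, by amounts that depend on the global conformal geometry of the diagram. We prove that, up to a local error, \emph{the volume falls short by three times as much as $2\pi\log\det(K)$}. Thus the constant $2\pi$ governs the leading term, and the constant $6\pi$ governs the next one.

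\subsection{Main Theorem}
Let $K$ be a link with a connected, reduced, prime alternating diagram. Place a unit square, called a \emph{tile}, on each crossing, and glue two tiles along a side for each edge of the diagram. This gives a flat sphere $S$. The vertices of the tiling correspond to the faces of $K$, and the cone points correspond to the faces that are not squares.

For $x\in S$, let $\varrho(x)$ be the radius of the largest embedded open Euclidean disk centered at $x$, and let $\rho=1+\varrho$. At a crossing, $\rho$ is comparable to the size of the largest patch of $\W$ centered there. Define the \emph{irregularity} of the diagram by
\[ \kappa(K)=\sum_{x\,\in\,\{\text{crossings of }K\}}\rho(x)^{-4}. \]
An isolated non-square face contributes a bounded amount to $\kappa$. For example, if $S$ is the surface of an $a\times a\times b$ box with $a\le b\le a^3$, then $\kappa(K)$ is bounded by an absolute constant.

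\begin{theorem}[Main Theorem]\label{thm:main}
For every $d$ there is a constant $C_d$ with the following property. If $K$ is a hyperbolic link with a reduced alternating diagram whose faces have at most $d$ sides, then
\[ \bigl|\,\vol(K)-6\pi\log\det(K)+2\voct\,c(K)\,\bigr|\le C_d\,\kappa(K). \]
\end{theorem}

Equivalently,
\[ \voct\,c(K)-\vol(K)=3\bigl(\voct\,c(K)-2\pi\log\det(K)\bigr)+O(\kappa(K)). \]
The theorem is informative when $\kappa(K)$ is small compared with $c(K)$. It does not prove \eqref{eq:voldet} for all alternating links, and we do not compute $C_d$.

\subsection{Volume and determinant}
For an alternating link, $\det(K)=|V_K(-1)|$, and $c(K)$ is the span of the Jones polynomial $V_K$. So on every family with $d$ and $\kappa$ bounded, \emph{the Jones polynomial gives the volume up to an additive constant}. By comparison, the bounds of Lackenby \cite{Lac} and Dasbach--Lin \cite{DL} give the volume up to a multiplicative constant. See \cite{Sto,Bur} for earlier inequalities between volume and determinant.

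The method of \cite{CKL} proves the Vol-Det Conjecture when the leading terms are separated by a strict inequality. It does not apply to links converging to $\W$. For such links, the next term can decide the question.

\begin{corollary}\label{cor:voldet}
For every $d$ there is a constant $C'_d$ such that, for $K$ as in Theorem~\ref{thm:main},
\[ 2\pi\log\det(K)-\vol(K)\ge\tfrac{4\pi}{3}\log c(K)-C'_d\,\kappa(K). \]
Hence the Vol-Det Conjecture holds for all but finitely many links in any family with $d$ and $\kappa$ bounded.
\end{corollary}

Every diagram generates such a family. Cut each tile of $S$ into $n^2$ squares, and let $K_n$ be the alternating link dual to this tiling. With $|f|$ the degree of a face $f$ of the original diagram, set
\begin{equation}\label{eq:gamma}
\gamma=2\pi\chi(S)+\pi\sum_f\frac{(|f|-4)^2}{4|f|}.
\end{equation}

\begin{corollary}\label{cor:subdiv}
For fixed $K$, as $n\to\infty$,
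\begin{align*}
\vol(K_n)&=\voct\,c(K_n)-\gamma\log n+O(1),\\
2\pi\log\det(K_n)&=\voct\,c(K_n)-\tfrac{\gamma}{3}\log n+O(1).
\end{align*}
\end{corollary}

The second formula is also a case of \cite{IK}.

\subsection{Volume and Mahler measure}
Let $\LL$ be a biperiodic alternating link whose quotient $L\subset T^2\times I$ has a reduced cellular alternating diagram. Let $p(z,w)$ be the characteristic polynomial of its toroidal dimer model, as in \cite{CKL}. Now $S$ is a torus. We compute $\rho$ in its universal cover, and define $\kappa(L)$ by summing over the crossings of $L$. In particular, $\kappa(W)=0$. We call $L$ \emph{polyhedral} if it satisfies the hypotheses of \cite[Theorem~7.5]{CKP2}: it is weakly prime, with no bigons and no cycle of tangles.

\begin{theorem}\label{thm:torus}
If $L$ is polyhedral and its faces have at most $d$ sides, then
\[ \bigl|\,\vol((T^2\times I)-L)-6\pi\,\m(p)+2\voct\,c(L)\,\bigr|\le C_d\,\kappa(L). \]
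\end{theorem}

Conjecture~1 of \cite{CKL} states that $\volbp(L)\le2\pi\,\m(p)$, where $\volbp(L)$ is the sum, over the faces of $L$, of the volumes of regular ideal bipyramids. A sum over faces cannot detect the global term, and this gives counterexamples.

\begin{corollary}\label{cor:bipyramid}
Let $L$ have a face that is not a square. Let $L_n$ be its subdivisions, with dimer polynomials $p_n$. Then $\gamma>0$, and
\[ \volbp(L_n)-2\pi\,\m(p_n)=\tfrac{\gamma}{3}\log n+O(1). \]
So $L_n$ violates \cite[Conjecture~1]{CKL} for all large $n$.
\end{corollary}

\subsection{Some examples for Theorem~\ref{thm:main}}
The formula is already close for small links with few bigons. The following table, made from standard tabulated values, is only an illustration.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|r|r|r|c|c|}
\hline
$K$&$c$&$\det$&$\vol$&$6\pi\log\det-2\voct c$&$2\pi\log\det$\\
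\hline
$4_1$&4&5&2.03&1.03&10.11\\
Borromean rings&6&16&7.33&8.30&17.42\\
$8_{18}$&8&45&12.35&13.13&23.92\\
$9_{40}$&9&75&15.02&15.43&27.13\\
$10_{123}$&10&121&17.09&17.12&30.13\\
cuboctahedral link&12&384&24.09&24.23&37.39\\
\hline
\end{tabular}
\end{center}

\subsection{Organization}
In Section~\ref{sec:background}, we define the Liouville action $I$ of a diagram and state the results we use. In Section~\ref{sec:applications}, we state three estimates in terms of $I$, and deduce all the results above. We prove the three estimates in Section~\ref{sec:proofs}.

The continuous version of our argument is well known: $I$ governs both the determinant of the Laplacian \cite{OPS} and the renormalized volume \cite{KS}. Its appearance in the count of spanning trees goes back to Kenyon \cite{Ken}, and was extended to subdivisions of a fixed surface in \cite{Fin,IK}. Volumes of circle patterns are related to Liouville theory and to Dirichlet energy in \cite{DE,Lam}. What we add is control of the volume of the link complement, and error terms that are uniform over all diagrams with bounded faces.

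\section{Background}\label{sec:background}

Throughout, faces have at most $d$ sides. Constants $C$, and constants implied by $O(\cdot)$ and $\asymp$, depend only on $d$, except in statements about subdivisions of a fixed diagram. A toroidal diagram with only square faces is a quotient of $\W$, and then Theorem~\ref{thm:torus} follows from \eqref{eq:weave}. So we assume that $S$ has a cone point. When $S$ is a torus, local constructions are made equivariantly in its universal cover.

\subsection{The Liouville action}
Let $Q$ be the bipartite graph formed by the sides of the tiles. A vertex $v$ of degree $|v|$ has curvature $\omega_v=(4-|v|)\pi/2$. The Tait graph $G$ is formed by the diagonals joining black vertices. On the sphere, $\det(K)$ is the number $\tau(G)$ of spanning trees of $G$.

The function $\varrho$ is $1$--Lipschitz. Within distance $1/4$ of a cone point it is comparable to the distance to that point, and elsewhere $\varrho\asymp\rho$. Hence
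\begin{equation}\label{eq:kappa}
\int_S\rho^{-4}\asymp\kappa,\qquad \area\{\rho\le R\}=O(R^4\kappa),\qquad 1\le\#\{\text{cone points}\}=O(\kappa).
\end{equation}

For each cone angle, fix a smooth conformal metric on the cone which agrees with the flat metric outside radius $1/8$. Using these at the cone points gives a smooth metric $\hat g$ on $S$. Let $g_0$ be a conformal metric of constant curvature $\Kg_0=1$ or $0$. For $g=e^{2\phi}g_0$, the \emph{Liouville action} is
\[ I(g)=\int_S\bigl(|\nabla\phi|^2+2\Kg_0\phi\bigr)\,dA_0 . \]
If $\Kg_g$ is the Gaussian curvature of $g$, then integration by parts gives
\begin{equation}\label{eq:cocycle}
I(e^{2\psi}g)=I(g)+\int_S\bigl(|\nabla\psi|^2+2\Kg_g\psi\bigr)\,dA_g .
\end{equation}
We write $I=I(\hat g)$.

Let $F$ be a conformal map from $S$ onto $\hat\C$, or from the universal cover of $S$ onto $\C$. On the sphere, choose a tile with a cone point as a corner, and call its center $x_0$ the \emph{root}. Normalize $F=1/w+O(w)$ in a flat coordinate $w$ at $x_0$. In both cases, define $u$ by
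\[ F^*|dz|^2=e^{2u}\hat g . \]
Then $\Delta u=\Kg_{\hat g}$ away from the root.

\begin{lemma}\label{lem:u}
Outside the disk of radius $1/4$ about the root, $|\nabla^ku|=O(\rho^{-k})$ for $k=1,2,3$. On the boundary of that disk, $u=O(1)$. Moreover,
\[ I=-\sum_v\omega_v\,u(v)+O(\kappa). \]
\end{lemma}

\begin{proof}
The root is within distance $1$ of a cone point. So the flat disk of radius $\varrho(x)-1$ about $x$ misses the root, and $F$ is holomorphic and injective on it. For large $\varrho$, the derivative bounds follow from the Koebe distortion theorem. For bounded $\varrho$, apply that theorem in a flat disk or a cone chart of fixed size. The bound on $u$ is the distortion theorem for univalent maps with a simple pole.

Write $\hat g=e^{2\phi}g_0$. Then $I=\int\phi\,\Kg_{\hat g}\,dA+\int\phi\,\Kg_0\,dA_0$. On the torus we may take $u=-\phi$, so $I=-\int u\,\Kg_{\hat g}\,dA$. On the sphere take $g_0=e^{2\lambda}|dz|^2$ with $\lambda=\log(2/(1+|z|^2))$. Then $u=-\phi-\lambda$, and $\Delta_0\lambda=4\pi\delta_{x_0}-1$. Green's formula gives
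\[ -\int u\,\Kg_{\hat g}\,dA=I+\int\lambda\,dA_0-4\pi\phi(x_0), \]
and $\phi(x_0)=-\log2$. Finally, $\Kg_{\hat g}$ is supported in the smoothing disks, where $\nabla u$ is bounded. So $\int u\,\Kg_{\hat g}\,dA=\sum\omega_vu(v)+O(\kappa)$.
\end{proof}

\subsection{Determinants of Laplacians}
For a metric $g$ on $S$, possibly with cone points, let
\[ Z(g)=\log\bigl({\det}_\zeta\Delta_g/\area(g)\bigr), \]
where $\det_\zeta$ is the zeta-regularized determinant of the Friedrichs Laplacian with the zero eigenvalue omitted. Let $g_S$ be the flat cone metric.

Polyakov's formula \cite{OPS} states that $Z(\hat g)=Z(g_0)-I/12\pi$. In particular, $I$ does not depend on the choice of $g_0$. Kalvin's formula \cite[Theorem~1.1]{Kal} expresses $Z(g_S)-Z(\hat g)$ as an integral over the set where the two metrics differ, plus a term for each cone point that depends only on the two metrics near it. Thus
\begin{equation}\label{eq:polyakov}
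Z(g_S)=Z(g_0)-\frac{I}{12\pi}+O(\kappa).
\end{equation}

Let $Q_n$ be the graph obtained by cutting each tile into $n^2$ squares. Izyurov and Khristoforov \cite[Theorem~1.1]{IK} proved that, for fixed $S$ and $n\to\infty$,
\begin{equation}\label{eq:IK}
\log\tau(Q_n)=\frac{\voct}{\pi}\,c\,n^2+a_S\log n+Z(g_S)+b_S+o(1).
\end{equation}
Here $a_S$ is a constant, and $b_S$ is a sum of terms depending only on the cone angles, one for each cone point, plus a term depending only on $\chi(S)$. So $b_S=O(\kappa)$. To put their result in this form, we used the matrix-tree theorem and the fact that $\voct/4$ is Catalan's constant. Their Laplacians are half of ours, which changes only the coefficient of $n^2$ and $b_S$.

\subsection{Right-angled volume}
A \emph{nontrivial square} in a diagram is a simple closed curve that crosses four distinct edges and has at least two crossings on each side. Cut a planar diagram along a maximal family of disjoint, non-parallel nontrivial squares, and collapse each resulting boundary curve to a new crossing.

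\begin{theorem}[\cite{CKP3}, {\cite[Theorem~7.5]{CKP2}}]\label{thm:CKP}
\leavevmode
\begin{enumerate}
\item For a hyperbolic alternating link $K$, each resulting piece is either the graph of a $(2,q)$--torus link or the $1$--skeleton of a right-angled ideal polyhedron. If $\volp(K)$ is twice the total volume of these polyhedra, then $\volp(K)\le\vol(K)$.
\item If $L$ is polyhedral, then $L$ is hyperbolic, and the graph of $\LL$ is the $1$--skeleton of a biperiodic right-angled ideal polyhedron. If $\volp(L)$ is twice the volume of its quotient, then $\volp(L)\le\vol((T^2\times I)-L)$.
\end{enumerate}
\end{theorem}

\subsection{Scalar curvature}
For a metric $g$ on a $3$--manifold, with scalar curvature $R_g$, let
\[ Y(g)=\int\bigl(\max(-R_g,0)/6\bigr)^{3/2}\,dV_g . \]
We use the following standard consequence of Perelman's work.

\begin{lemma}\label{lem:yamabe}
Let $M$ be an orientable finite-volume hyperbolic $3$--manifold. Let $g$ be any smooth metric on $M$ whose ends are hyperbolic cusps. Then $\vol(M)\le Y(g)$.
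\end{lemma}

\begin{proof}
First let $M$ be closed. Every metric with $R\ge-6$ has volume at least $\vol(M)$; see \cite{AST}. The conformal class of $g$ contains a unit-volume metric whose scalar curvature is the Yamabe constant $y$ \cite{LP}. Rescaling it shows that $y<0$ and $\vol(M)\le(-y/6)^{3/2}$. H\"older's inequality gives $y\ge-6Y(g)^{2/3}$, which proves this case.

In general, write a cusp as $dr^2+e^{2r}(dx_1^2+dx_2^2)$ for $r\le0$, with $x_1$ running along a slope of length $\ell$. Let $r_0=\log(\pi/\ell)$, and let $\zeta(r)$ be a cutoff equal to $1$ for $r\le-1$ and to $0$ near $r=0$. On $r_0\le r\le0$, the metric
\[ dr^2+e^{2r}\Bigl((1-\zeta e^{2(r_0-r)})^2dx_1^2+(1+\zeta e^{2(r_0-r)})^2dx_2^2\Bigr) \]
is smooth on the filling solid torus. Fill every cusp in this way, and let the slopes become long. The values of $Y$ tend to $Y(g)$. By Thurston's Dehn filling theorem, the filled manifolds are hyperbolic, and their volumes tend to $\vol(M)$.
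\end{proof}

\subsection{Epstein surfaces}
Using $F$, regard $S$ as the conformal boundary of $X=\HH^3$, or of the quotient $X$ of $\HH^3$ by a lattice of translations. Let $\sigma=e^{2\eta}|dw|^2$ be a smooth conformal metric on $S$. Define a self-adjoint endomorphism $B=B_\sigma$ of the tangent bundle by
\begin{equation}\label{eq:B}
2\,\sigma(B\,\cdot,\cdot)=\nabla^2\eta-d\eta\otimes d\eta+\tfrac12|\nabla\eta|^2|dw|^2-\operatorname{Re}\bigl(\mathcal SF\,dw^2\bigr).
\end{equation}
The derivatives are Euclidean, and $\mathcal SF$ is the Schwarzian derivative. This does not depend on the coordinate $w$, and $\tr B=-\Kg_\sigma/2$.

Suppose that $\|B\|\le1/2$. Epstein's construction \cite{Eps,KS,BB} gives an isometric immersion $E\colon S\times[0,\infty)\to X$ of the metric
\begin{equation}\label{eq:epstein}
dr^2+e^{2r}\sigma\bigl((1+e^{-2r}B)\,\cdot,(1+e^{-2r}B)\,\cdot\bigr).
\end{equation}
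For large $r$, it is an embedding onto a neighborhood of the conformal boundary.

\begin{lemma}\label{lem:epstein}
If $\|B\|\le1/2$, then $E$ is an embedding. The remaining part $\Omega(\sigma)$ of $X$ is a ball or a neighborhood of the cusp, and
\[ \vol(\Omega(\sigma))=\tfrac12\area(\sigma)-\tfrac14I(\sigma)-\tfrac12\int_S\det B\,dA_\sigma-\pi\chi(S)\log2 . \]
\end{lemma}

\begin{proof}
By \eqref{eq:epstein}, the level surfaces are strictly convex. Work in $\HH^3$, and suppose that $E$ is injective for $r>r_1$. The complement of this part of the image is a nested intersection of convex sets, so it is convex. Its boundary is the level $r_1$. A convex set that contains a strictly convex surface through a boundary point has only one supporting half-space there. So two points of level $r_1$ with the same image have the same normal ray, and hence coincide. Injectivity is also an open condition in $r_1$, because $S$ is compact. Thus $E$ is an embedding.

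The volume formula is the usual conformal anomaly \cite{KS}; we check the constants. By \eqref{eq:epstein}, the volume enclosed by level $r$ is
\[ \vol(\Omega(\sigma))+\tfrac12(e^{2r}-1)\area(\sigma)-\pi\chi(S)\,r+\tfrac12\int\det B\,dA_\sigma+o(1). \]
Write $\sigma=e^{2\phi}g_0$, and set $t=r+\phi-\tfrac14e^{-2(r+\phi)}|\nabla\phi|^2$. Solving $|dr|=1$ near the conformal boundary describes level $r$, with an error $o(e^{-2r})$ in $t$. On the sphere, it is the radial graph at distance $t+\log2$ from the origin. On the torus, it is the graph at height $e^{-t}$ in the upper half-space. In both cases, the enclosed volume is
\[ \tfrac12e^{2r}\area(\sigma)-\tfrac14I(\sigma)-\pi\chi(S)(r+\log2)+o(1). \]
Comparing the two expressions proves the lemma.
\end{proof}

\section{Applications of the Liouville action}\label{sec:applications}

\subsection{Three estimates}
The following theorems are proved in Section~\ref{sec:proofs}.

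\begin{theorem}\label{thm:det}
For planar and toroidal diagrams, respectively,
\[ 2\pi\log\tau(G)=\voct\,c-\tfrac16I+O(\kappa),\qquad 2\pi\,\m(p)=\voct\,c-\tfrac16I+O(\kappa). \]
\end{theorem}

\begin{theorem}\label{thm:right}
Suppose that the diagram is the $1$--skeleton of $P$, where $P$ is a right-angled ideal polyhedron or the quotient of a biperiodic one. Then
\[ 2\,\vol(P)=\voct\,c-\tfrac12I+O(\kappa). \]
\end{theorem}

\begin{theorem}\label{thm:upper}
If $M=S^3-K$ or $M=(T^2\times I)-L$ is hyperbolic, then
\[ \vol(M)\le\voct\,c-\tfrac12I+O(\kappa). \]
\end{theorem}

\subsection{Proof of the identity}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
By Theorems~\ref{thm:CKP}, \ref{thm:right} and \ref{thm:upper}, the volume is $\voct c-I/2+O(\kappa)$. By Theorem~\ref{thm:det}, so is $6\pi\,\m(p)-2\voct c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a planar diagram $D$, put $\Phi(D)=6\pi\log\tau(G)-2\voct c$. Theorems~\ref{thm:det} and \ref{thm:upper} give $\vol(K)\le\Phi(K)+O(\kappa)$.

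For the opposite inequality, let $D_1,\dots,D_k$ be the pieces in Theorem~\ref{thm:CKP}. Each of the $k-1$ cuts is dual to a different $4$--cycle of $Q$ that does not bound a tile. The surfaces of the pieces are obtained by cutting $S$ along these cycles and capping with new tiles. This does not increase any degree.

Such a cycle cannot lie in a flat disk, so $\varrho\le3$ along it. At most $d^3$ cycles of length four pass through a vertex. So $k=O(\kappa)$ by \eqref{eq:kappa}, and $\sum c(D_i)=c(K)+O(\kappa)$. If a crossing $x$ has $\varrho(x)>10$, then no cut meets the disk of radius $\varrho(x)-5$ about $x$, so this disk survives in one piece. Therefore $\sum\kappa(D_i)=O(\kappa)$.

Each cut writes a Tait graph $H$ as a $2$--sum of graphs $H'$ and $H''$ along a new edge $e$, and
\[ \tau(H)=\tau(H'/e)\,\tau(H''-e)+\tau(H'-e)\,\tau(H''/e)\le\tau(H')\,\tau(H''). \]
Hence $\Phi(K)\le\sum\Phi(D_i)+O(\kappa)$.

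If $D_i$ is the graph of a $(2,q)$--torus link, then every crossing is on a bigon, and $\Phi(D_i)=O(q)=O(\kappa(D_i))$. Otherwise, $D_i$ is the $1$--skeleton of a right-angled polyhedron $P_i$. Then $\Phi(D_i)=2\vol(P_i)+O(\kappa(D_i))$, by Theorems~\ref{thm:det} and \ref{thm:right}. Summing,
\[ \Phi(K)\le\volp(K)+O(\kappa)\le\vol(K)+O(\kappa).\qedhere \]
\end{proof}

The proof also shows that
\begin{equation}\label{eq:volI}
\vol(K)=\volp(K)+O(\kappa)=\voct\,c(K)-\tfrac12I+O(\kappa).
\end{equation}

\subsection{Infinite families of links}

\begin{proof}[Proof of Corollary~\ref{cor:voldet}]
By \eqref{eq:volI} and Theorem~\ref{thm:det}, $2\pi\log\det(K)-\vol(K)=I/3+O(\kappa)$. Onofri's inequality \cite{Ono} states that $I\ge4\pi\log(\area(\hat g)/4\pi)$, and $\area(\hat g)\ge c(K)/2$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:subdiv} and \ref{cor:bipyramid}]
Subdivision scales $S$ by $n$. So the irregularity of the $n$th diagram is comparable to $n^2\int_S(1+n\varrho)^{-4}$, which is bounded.

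Its smoothed metric is $n^2e^{2\psi}\hat g$, with $\psi$ supported near the cone points. At a cone point $v$, write the flat metric as $|w|^{2\beta}|dw|^2$, where $\beta=|v|/4-1$. The new smoothing takes place at the scale $|w|\asymp n^{-1/(1+\beta)}$. Outside that scale, $\psi$ is $\beta\log|w|$ plus a fixed smooth function. Inside it, $\psi$ has bounded energy. So $v$ contributes
\[ \frac{2\pi\beta^2}{1+\beta}\log n+O(1) \]
to $\int|\nabla\psi|^2$, and $\int\Kg_{\hat g}\psi\,dA$ is bounded. The factor $n^2$ contributes $4\pi\chi(S)\log n$ to \eqref{eq:cocycle}. Thus the Liouville action of the $n$th diagram is $2\gamma\log n+O(1)$.

Corollary~\ref{cor:subdiv} now follows from \eqref{eq:volI} and Theorem~\ref{thm:det}. On the torus, $L_n$ has $c(L_n)$ faces. All but a fixed number are squares, whose bipyramids are regular octahedra. So $\volbp(L_n)=\voct\,c(L_n)+O(1)$, and Corollary~\ref{cor:bipyramid} follows from Theorem~\ref{thm:det}.
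\end{proof}

Corollary~\ref{cor:subdiv} also shows that the coefficients $6\pi$ and $2\voct$ in Theorem~\ref{thm:main} are the only possible ones.

\section{Proofs of the three estimates}\label{sec:proofs}

\subsection{Spanning trees}
Equation \eqref{eq:IK} concerns very fine subdivisions of a fixed surface. To reach $G$ itself, we refine one step at a time, and show that the errors are summable. In this subsection, $S$ is either the sphere, or a finite cover of the torus so large that its embedded flat disks are the same as in the plane.

For a graph $H$ cellularly embedded in $S$, let $H^+$ be the graph with a vertex for each vertex and each face of $H$, and an edge for each corner. Put $G_0=G$ and $G_{i+1}=G_i^+$. Then $G_i$ has $2^ic$ edges, and away from the cone points it is a square grid of mesh $2^{(1-i)/2}$. For $i\ge1$, every face of $G_i$ is a quadrilateral and every cone point is a vertex. Also, $G_{2k+1}=Q_{2^k}$.

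Let $H=G_i$, and let $y$ be a function on its vertices. Suppose that $y$ takes the values $y_1,\dots,y_{|f|}$ around a face $f$, with mean $\bar y$. For $0\le s\le1$, set
\[ A_{s,f}(y)=\frac{1-s}{2}\sum_k(y_k-y_{k+1})^2+s\sum_k(y_k-\bar y)^2,\qquad A_s=\sum_fA_{s,f}. \]
Then $A_{s,f}\asymp A_{0,f}$. The form $A_0$ is the Laplacian of $H$. The form $A_1$ is the Schur complement obtained by eliminating the face vertices from the Laplacian of $H^+$. Differentiating $\log\det A_s$ on functions modulo constants, and using the matrix-tree theorem, we obtain
\begin{equation}\label{eq:step}
\log\tau(H^+)-\log\tau(H)=\sum_f\Bigl(\log|f|-\int_0^1T_s(f)\,ds\Bigr),
\end{equation}
where $T_s(f)=\tr\bigl((A_{0,f}-A_{1,f})A_s^{-1}\bigr)=O(1)$.

If $f$ is a quadrilateral, then $A_{0,f}-A_{1,f}=b^2$, with $b(y)=\frac12(y_1-y_2+y_3-y_4)$. So
\[ T_s(f)=\sup_y\bigl(2b(y)-A_s(y)\bigr). \]
Let $U$ be a disk made of faces and containing $f$, and put $A=\sum_{f'\subset U}A_{s,f'}$. Let $T^U$ be the supremum of $2b-A$ over all functions on $U$. Let $T_U$ be the supremum over functions that vanish on $\partial U$. Then
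\begin{equation}\label{eq:bracket}
T_U\le T_s(f)\le T^U,
\end{equation}
and these intervals are nested as $U$ grows.

\begin{lemma}\label{lem:local}
There is $\varepsilon=\varepsilon(d)\in(0,1)$ such that, uniformly in $s$:
\begin{enumerate}
\item If $U$ is a square block of the grid, of radius $r$ and centered at $f$, then $T^U-T_U=O(r^{-4})$.
\item Let $U_t$ consist of $\ell$ blocks of size $t\times t$ glued around a vertex, where $2\le\ell\le d$. If $U=U_r$ and $f\subset U_{\lceil\sqrt r\rceil}$, then $T^U-T_U=O(r^{-\varepsilon})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $r$ is large. Let $\|\cdot\|_*$ be the norm dual to $A$, so that $T^U=\|b\|_*^2$. If $y'$ vanishes on $\partial U$, then
\begin{equation}\label{eq:test}
T^U-T_U\le T^U-2b(y')+A(y')=\|b-Ay'\|_*^2 .
\end{equation}

(1) On $\Z^2$, the operator $A_s$ is a convolution of range one. Its symbol $a$ satisfies $a(\xi)\asymp|\xi|^2$ and $a\le8$ on $[-\pi,\pi]^2$. Let $N=\lfloor r/4\rfloor$, and define a polynomial $q$ of degree $2N-2$ by
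\[ q(8\sin^2\theta)=\Bigl(\frac{\sin N\theta}{N\sin\theta}\Bigr)^4 . \]
Since $q(0)=1$, we have $q(A_s)b=b-Ay'$ for a function $y'$ supported inside $U$. Write $b=\frac12\partial_1\partial_2\delta$, where $\partial_1,\partial_2$ are the difference operators and $\delta$ is a point mass. Summation by parts and Plancherel's theorem give
\[ \|q(A_s)b\|_*^2\le C\,\|\partial_2q(A_s)\delta\|_{\ell^2}^2\le C\int|\xi|^2\min\bigl(1,(N|\xi|)^{-8}\bigr)\,d\xi=O(r^{-4}). \]

(2) We use the standard hole-filling argument. Solve $Ay=b$ on $U$, so that $A(y)=T^U=O(1)$. Let $e(t)$ be the part of $A(y)$ that comes from faces outside $U_t$.

Let $\lceil\sqrt r\rceil\le t\le r/2$. Choose a $(1/t)$--Lipschitz function $\zeta$ equal to $0$ on $U_t$, and to $1$ outside the interior of $U_{2t}$. Put $y_t=\zeta\,(y-\bar y)$, where $\bar y$ is the mean of $y$ on the annulus between them. By the Poincar\'e inequality, the energy of $y_t$ on this annulus is at most $C(e(t)-e(2t))$. Since $y_t$ vanishes on $f$,
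\[ 0=b(y_t)=A(y,y_t)\ge e(2t)-C\bigl(e(t)-e(2t)\bigr). \]
So $e(2t)\le\frac{C}{C+1}e(t)$. Doubling repeatedly from $t=\lceil\sqrt r\rceil$, we reach $t\in(r/4,r/2]$ with $e(t)=O(r^{-\varepsilon})$. The function $y'=y-\bar y-y_t$ vanishes on $\partial U$, and
\[ \|b-Ay'\|_*^2=A(y_t)\le Ce(t). \]
Now apply \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:local}, the intervals \eqref{eq:bracket} shrink to a number $T_s^\infty$ in the plane. They shrink to a number $T_s^\ell(f)$ in the infinite cone made of $\ell$ quadrants. By part (1), $T_s^\ell(f)-T_s^\infty$ decays like the inverse fourth power of the distance from $f$ to the apex. So we can define
\[ \alpha=\frac12\Bigl(\log4-\int_0^1T_s^\infty\,ds\Bigr),\qquad \beta_\ell=\sum_f\int_0^1\bigl(T_s^\infty-T_s^\ell(f)\bigr)\,ds . \]
Note that $\beta_4=0$. Let $\beta_S=\sum_v\beta_{|v|}=O(\kappa)$. We claim that
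\begin{equation}\label{eq:increment}
\log\tau(G_{i+1})-\log\tau(G_i)=\alpha\,2^ic+\beta_S+O(\kappa\,2^{-\varepsilon i/4}).
\end{equation}

Put $n=2^{(i-1)/2}$. By Lemma~\ref{lem:local}(1), a face $f$ of $G_i$ with center $x$ satisfies
\begin{equation}\label{eq:decay}
T_s(f)-T_s^\infty=O\bigl((1+n\varrho(x))^{-4}\bigr).
\end{equation}
For $i\ge1$, there are $2^{i-1}c$ faces. For $i=0$, there are $c/2+O(\kappa)$ quadrilaterals and $O(\kappa)$ other faces. So for bounded $i$, the claim follows from \eqref{eq:step} and \eqref{eq:decay}.

For large $i$, let $r=\lfloor n/10\rfloor$. The cone points have disjoint neighborhoods $U_r$. For a face in $U_{\lceil\sqrt r\rceil}$ at lattice distance $t$ from the apex, the two parts of Lemma~\ref{lem:local} give
\[ T_s(f)-T_s^\ell(f)=O\bigl(\min(r^{-\varepsilon},(1+t)^{-4})\bigr). \]
These errors sum to $O(r^{-\varepsilon/2})$ for each cone point. The remaining terms of $\beta_\ell$ sum to $O(1/r)$. By \eqref{eq:decay}, the remaining faces of $G_i$ contribute an error $O(\kappa/r)$. This proves \eqref{eq:increment}.

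Summing \eqref{eq:increment}, we get, uniformly in $i$,
\[ \log\tau(G_i)=\alpha\,2^ic+i\beta_S+\bigl(\log\tau(G)-\alpha c\bigr)+O(\kappa). \]
Compare this with \eqref{eq:IK}, taking $i=2k+1$ and $n=2^k$, and let $k\to\infty$. The terms of order $4^k$ give $\alpha=\voct/2\pi$. The terms linear in $k$ must then agree, and the bounded terms give
\[ \log\tau(G)-\alpha c=Z(g_S)+O(\kappa)=Z(g_0)-\frac{I}{12\pi}+O(\kappa), \]
by \eqref{eq:polyakov}. On the sphere, $Z(g_0)$ is an absolute constant, which proves the first formula.

On the torus, apply the last equation to the $N\times N$ cover. This multiplies $c$, $I$ and $\kappa$ by $N^2$. It does not change $Z(g_0)$, which is scale invariant for flat tori. Divide by $N^2$, and let $N\to\infty$. Since $N^{-2}\log\tau$ converges to $\m(p)$ by \cite{CK,Lyo}, we obtain the second formula.
\end{proof}

\subsection{Right-angled polyhedra}
Each face of $P$ corresponds to a vertex $v$ of $Q$. Its plane is bounded by a circle, which we also call $v$, and which bounds an open disk on the side away from $P$. Adjacent circles are orthogonal. By Andreev's lemma \cite{And}, the disks of non-adjacent circles are disjoint.

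On the sphere, place the ideal vertex $x_0$ at $\infty$. The four circles through it become lines bounding a rectangle. We call all other circles \emph{finite}. On the torus, use the biperiodic pattern in $\C$, where every circle is finite. Let $r_v$ be the radius of $v$.

The next lemma is a version of the Ring Lemma of Rodin and Sullivan \cite{RS}. The idea of the proof is from \cite[Theorem~4.1]{HN}. We include it because our normalization has lines.

\begin{lemma}\label{lem:ring}
Adjacent finite circles have comparable radii.
\end{lemma}

\begin{proof}
The neighbors of a finite circle $v$ cut it into at most $d$ arcs. The arc of a neighbor $w$ has angle $2\arctan(r_w/r_v)\le\pi$. Suppose that some arc tends to zero along a sequence of patterns. After passing to a subsequence, there are distinct neighbors $w,w'$ whose arcs stay bounded below, and which are separated on one side by a nonempty run of arcs of total angle $\theta\to0$. Then the hyperbolic distance between the planes of $w$ and $w'$ tends to zero.

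Suppose that $w$ and $w'$ are not tangent. Make them concentric by a M\"obius map, with radii $R$ and $R+1$, so that $R\to\infty$. Now $v$ is a line through the center, and its disk covers half of $w$. Another neighbor of $w$ that crossed $w'$ would be a second such line. It would then cross $v$, which has the same color, and this is impossible. So every other neighbor lies inside $w'$, and covers an arc of $w$ of length at most $2$. Hence $\pi R\le2d$, a contradiction.

Suppose that $w$ and $w'$ are tangent. The point of tangency is an ideal vertex on $v$, which we send to $\infty$. Scale the resulting rectangle so that its side on $v$ has length $1$. The circles along $w$ have radius at most $1$, so the other side has length at most $2d$. The former point $\infty$ lies in the rectangle, so it sees the side on $v$ under an angle of at least $\arctan(1/2d)$. By conformal invariance of harmonic measure, this angle is $\theta/2$, again a contradiction.
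\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:right}]
Let $V'$ be the set of finite circles, and let $E'$ be the set of edges of $Q$ between them. Unless indicated otherwise, sums and $\ell^2$ norms are taken over $E'$. For a function $y$ on $V'$, write $dy_{vw}=y_w-y_v$.

Put $h_v=\log r_v$, and let $\gd(t)=2\arctan(e^t)-\pi/2=t+O(t^3)$. For $v\in V'$ and $w$ adjacent to $v$, set $j_{vw}=\gd(dh_{vw})$, with $j_{vw}=\pi/2$ if $w$ is a line. The arcs around $v$ add up to $2\pi$, so
\[ \sum_wj_{vw}=\omega_v\qquad(v\in V'). \]
Let $\Lambda$ be the Lobachevsky function. The part of $P$ above the face $v$ has volume $\sum_w\Lambda(\pi/4+j_{vw}/2)$; see \cite{Riv,BS}. We have $\Lambda(\pi/2)=0$, $8\Lambda(\pi/4)=\voct$, $\Lambda''(\pi/4)=-1$ and $|E'|=2c-O(1)$. Therefore,
\begin{equation}\label{eq:volj}
\begin{aligned}
2\,\vol(P)&=2\sum\Bigl(\Lambda\bigl(\tfrac\pi4+\tfrac j2\bigr)+\Lambda\bigl(\tfrac\pi4-\tfrac j2\bigr)\Bigr)\\
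&=\voct\,c-\tfrac12\sum j^2+O\Bigl(1+\sum j^4\Bigr).
\end{aligned}
\end{equation}

We compare $j$ with the gradient of $u$. For $v\in V'$, let $J_{vw}$ be the flux of $\nabla u$ from $v$ to $w$, across the segment joining the centers of the two tiles that contain $vw$. Since $\Delta u=\Kg_{\hat g}$, we have $\sum_wJ_{vw}=\omega_v$. Lemma~\ref{lem:u} and the midpoint rule give
\begin{equation}\label{eq:J}
J=O(\rho^{-1}),\qquad J-du=O(\rho^{-3}),\qquad J-\gd(du)=O(\rho^{-3}).
\end{equation}

For any antisymmetric $\xi$, summation by parts reads
\begin{equation}\label{eq:parts}
\sum\xi\,dy=-\sum_{v\in V'}y_v\sum_w\xi_{vw}+\sum_{v\in V',\ w\notin V'}y_v\,\xi_{vw}.
\end{equation}
The last sum is empty on the torus. On the sphere, it involves $O(1)$ circles along the sides of the rectangle. At these circles, $u=O(1)$. Two consecutive ones are either adjacent or have a common finite neighbor. So by Lemma~\ref{lem:ring}, we can rescale the pattern so that $h=O(1)$ there as well. Now \eqref{eq:parts} and Lemma~\ref{lem:u} give
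\begin{equation}\label{eq:pairings}
\sum J\,du=I+O(\kappa),\qquad\sum(j-J)\,du=O(1),\qquad\sum(j-J)\,dh=O(1).
\end{equation}

Both $dh$ and $du$ are bounded, and $\gd'$ has a positive lower bound on bounded intervals. So by \eqref{eq:J} and \eqref{eq:pairings},
\begin{align*}
C^{-1}\|dh-du\|^2&\le\sum\bigl(j-\gd(du)\bigr)(dh-du)\\
&=\sum\bigl(J-\gd(du)\bigr)(dh-du)+O(1)\le C\sqrt\kappa\,\|dh-du\|+O(1).
\end{align*}
Thus $\|dh-du\|^2=O(\kappa)$, and hence $\|j-J\|^2=O(\kappa)$. Since $j$ and $J$ are bounded,
\[ \sum j^4\le C\sum J^4+C\|j-J\|^2=O(\kappa). \]
Finally,
\[ \sum j^2=\sum J\,du+\sum J\,(J-du)+2\sum(j-J)\,du+2\sum(j-J)(J-du)+\|j-J\|^2 . \]
The first term is $I+O(\kappa)$, and each of the others is $O(\kappa)$. Substituting in \eqref{eq:volj} proves the theorem.
\end{proof}

\subsection{The link complement}
We build a nearly hyperbolic metric on $M$. Near the diagram we use the geometry of the square weave, and on each side we insert a region bounded by an Epstein surface.

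\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\leavevmode

\emph{Step 1: The metric near the diagram.}
Let $\Gamma$ be the group of orientation-preserving isometries of $\R^2$ that preserve the square tiling and the colors of its vertices. It acts on $(\R^2\times\R)-\W$, trivially on the last coordinate $t$. This manifold has a $\Gamma$--invariant complete hyperbolic metric, made of one regular ideal octahedron for each face \cite{CKP1,CKP2}. Its volume is $\voct$ per crossing.

The top and bottom ends of the quotient by $\Gamma$ are cusps over the $(2,4,4)$ orbifold, whose flat structure is unique up to scale. So we may choose coordinates in which, for $|t|\ge1$, the metric is
\[ dr^2+e^{2r}\mu^2|dw|^2,\qquad r=2-|t|, \]
with $\mu>0$ an absolute constant.

Away from the cone points, $S$ has flat charts with transition maps in $\Gamma$. Pull back the weave and its metric to $S\times\R$. This gives our link or its mirror image, with a hyperbolic cusp around each component. The metric has total volume $\voct\,c$, and is singular only on the vertical lines over the cone points.

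Put $\sigma_0=\mu^2\hat g$. Over the disk of radius $1/4$ about each cone point, use a partition of unity to make the metric smooth, and equal to $dr^2+e^{2r}\sigma_0$ for $r\le1$. Do this in a fixed way for each cone angle. Then
\begin{equation}\label{eq:slab}
Y\bigl(\{|t|\le1\}\bigr)=\voct\,c-e^2\area(\sigma_0)+O(\kappa).
\end{equation}

\emph{Step 2: The Epstein surface.}
The map $F$ is injective on every flat disk and on every cone chart. The Kraus--Nehari bound states that a univalent meromorphic function on the unit disk has $|\mathcal SF(0)|\le6$. Together with Cauchy's estimates and \eqref{eq:B}, it gives
\begin{equation}\label{eq:Bbound}
|\nabla^kB_{\sigma_0}|=O(\rho^{-2-k}),\qquad k=0,1,2.
\end{equation}

This tensor need not be small near the cone points, so we enlarge the metric there. Let $a$ and $R$ be large. Mollifying a Lipschitz function of $\varrho$ in flat disks of radius $R/4$, we obtain a smooth $\psi\ge0$ such that
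\[ \psi=a\ \text{ on }\{\varrho\le R\},\qquad\psi=0\ \text{ on }\{\varrho\ge3R\},\qquad|\nabla^k\psi|\le CaR^{-k}\ \ (k\le4). \]
Let $\sigma=e^{2\psi}\sigma_0$ and $B=B_\sigma$. By \eqref{eq:B} and \eqref{eq:Bbound}, $\|B\|\le Ce^{-2a}$ on $\{\varrho\le R\}$, and $\|B\|\le C(1+a^2)R^{-2}$ elsewhere. Choose $a$ and then $R$, depending only on $d$, so that $\|B\|\le1/2$.

By \eqref{eq:kappa}, \eqref{eq:cocycle} and \eqref{eq:Bbound},
\[ \area(\sigma)=\area(\sigma_0)+O(\kappa),\qquad I(\sigma)=I+O(\kappa),\qquad\int|\det B|\,dA_\sigma=O(\kappa). \]
So Lemma~\ref{lem:epstein} gives
\begin{equation}\label{eq:cap}
Y(\Omega(\sigma))=\vol(\Omega(\sigma))=\tfrac12\area(\sigma_0)-\tfrac14I+O(\kappa).
\end{equation}

\emph{Step 3: The gluing.}
Fix a cutoff $\zeta(r)$ equal to $1$ near $r=0$ and to $0$ near $r=1$. Put $N=\zeta e^{-2r}B$. On the collar $S\times[0,1]$, take the metric $dr^2+g_r$, where
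\[ g_r=e^{2r+2\zeta\psi}\,\sigma_0\bigl((1+N)\,\cdot,(1+N)\,\cdot\bigr). \]
It agrees with \eqref{eq:epstein} near $r=0$, and with the metric of Step 1 near $r=1$. Attach a collar, and then a copy of $\Omega(\sigma)$, to each side of $\{|t|\le1\}$. This gives a smooth metric $g$ on $M$ whose ends are hyperbolic cusps.

Over $\{\varrho\le3R\}$, the collar metric, its inverse and its first two derivatives are bounded in the standard charts. So this part contributes $O(\kappa)$ to $Y(g)$.

Over $\{\varrho>3R\}$, the metric $\sigma=\sigma_0$ is flat, so $\tr N=0$. The shape operator of a level surface is $\Sigma=1+(1+N)^{-1}\partial_rN$, and
\[ R_g=R_{g_r}-2\,\partial_r\tr\Sigma-(\tr\Sigma)^2-\tr(\Sigma^2). \]
In the three traces, the terms linear in $N$ vanish. By \eqref{eq:Bbound}, the higher terms are $O(\rho^{-4})$, and so is $R_{g_r}=O(|\nabla^2N|+|\nabla N|^2)$. Hence $R_g=-6+O(\rho^{-4})$. The volume form is $e^{2r}(1+\det N)\,dr\,dA_{\sigma_0}$, and $\det N=O(\rho^{-4})$. Therefore,
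\begin{equation}\label{eq:collar}
Y(S\times[0,1])=\tfrac12(e^2-1)\area(\sigma_0)+O(\kappa).
\end{equation}

Add \eqref{eq:slab} to twice \eqref{eq:cap} and twice \eqref{eq:collar}. The area terms cancel, and Lemma~\ref{lem:yamabe} gives
\[ \vol(M)\le Y(g)=\voct\,c-\tfrac12I+O(\kappa).\qedhere \]
\end{proof}

\end{document}
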